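\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prior}{Theorem}
\renewcommand{\theprior}{\Alph{prior}}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of an oscillatory sparse bound]{A Short Proof of the Sparse Bound \\ for Oscillatory Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_P$ be convolution with $e^{iP}K$, where $K$ is a Calder\'on--Zygmund kernel on $\mathbb R^n$ and $P$ is a real polynomial. We give a short proof of the theorem of Lacey and Spencer that $T_P$ has an $(r,r)$ sparse bound for $1<r<2$, uniformly in the coefficients of $P$. Near the origin, $T_P$ is an average of operators with the same $K$ and phases of lower degree. Away from the origin, the necessary decay comes from Weyl differencing. We quote only the case $P=0$ and the theorems of Plancherel and Riesz--Thorin.
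\end{abstract}

\maketitle

\section{Introduction}

The sparse bound for a singular integral survives, with slightly larger averages, when the kernel is multiplied by a polynomial phase. This is the main theorem of Lacey and Spencer \cite{LS}. We prove it here by a single recursion in the degree of the phase. The statements come first, followed by a comparison with earlier arguments.

A family $\mathcal S$ of cubes in $\mathbb R^n$ is \emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|>c|Q|$. We fix $c=3^{-n-1}$. As in \cite{LS}, the associated \emph{sparse form} is
\[
\Lambda_{\mathcal S,r}(f,g)=\sum_{Q\in\mathcal S}\langle f\rangle_{Q,r}\langle g\rangle_{Q,r}|Q|,
\qquad
\langle f\rangle_{Q,r}^r=\frac1{|3Q|}\int_{3Q}|f|^r .
\]
We write $\langle f,g\rangle=\int fg$, $\widehat f(\xi)=\int e^{-i\xi\cdot y}f(y)\,dy$ and $r'=r/(r-1)$.

By a \emph{Calder\'on--Zygmund operator} we mean an $L^2$ bounded convolution $Tf=K*f$, where the distribution $K$ agrees away from the origin with a function satisfying
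\begin{equation}\label{e:kernel}
|K(y)|\le C|y|^{-n},\qquad |\nabla K(y)|\le C|y|^{-n-1}.
\end{equation}
The sparse bound for $T$ is due to Conde-Alonso and Rey \cite{CR} and to Lerner and Nazarov \cite{LN}; see also Lacey \cite{La}. The version below is contained in Lerner's \cite[Theorem 3.1]{Le}.

\begin{prior}\label{t:A}
For each bounded compactly supported $f$ there is a sparse family $\mathcal S$ such that, almost everywhere,
\[
|Tf|\le C_T\sum_{Q\in\mathcal S}\Bigl(\frac1{|Q|}\int_Q|f|\Bigr)\mathbf 1_Q .
\]
In particular, $|\langle Tf,g\rangle|\le 9^nC_T\Lambda_{\mathcal S,r}(f,g)$ for all $r\ge1$ and all bounded compactly supported $g$.
\end{prior}

For a real polynomial $P$ on $\mathbb R^n$, put
\[
T_Pf(x)=(e^{iP}K)*f(x)=\int e^{iP(y)}K(y)f(x-y)\,dy .
\]
The product $e^{iP}K$ is that of a smooth function and a distribution, so $T_P$ is a principal value integral whenever $T$ is. Ricci and Stein \cite{RS} bounded these operators on $L^p$, $1<p<\infty$, independently of the coefficients of $P$, and Chanillo and Christ \cite{CC} obtained the weak $L^1$ endpoint. Neither result is used below.

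\begin{theorem}[Lacey--Spencer]\label{t:main}
Let $T$ be a Calder\'on--Zygmund operator, let $P$ be a real polynomial of degree at most $d$, and let $1<r<2$. For all bounded compactly supported $f,g$ there is a sparse family $\mathcal S$ with
\[
|\langle T_Pf,g\rangle|\le C\,r'\,\Lambda_{\mathcal S,r}(f,g),
\]
where $C$ depends only on $T$, $n$ and $d$.
\end{theorem}

The weighted consequence drawn in \cite{LS} follows in the usual way.

\begin{corollary}\label{c:wtd}
If $1<p<\infty$ and $w\in A_p$, then $T_P$ is bounded on $L^p(w)$, uniformly over real polynomials $P$ of degree at most $d$.
\end{corollary}

\bigskip

Theorem~\ref{t:main} has been strengthened several times. Krause and Lacey \cite{KL} proved $(1,r)$ bounds for maximal truncations, with phases $P(x,y)$. Rough homogeneous kernels were treated by Choudhary, Shrivastava and Shuin \cite{CSS} and by Chen and Lu \cite{CL}. Those proofs are considerably longer, and we do not recover their results. Nor do we discuss the random operators of \cite{LS}.

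The shortest earlier proof of Theorem~\ref{t:main} that we know is the original one. It compares the local part of $T_P$ with a Calder\'on--Zygmund operator, up to an error controlled by the maximal function, and invokes sparse bounds for both. It distributes the remainder over $3^n$ shifted dyadic grids. Its central step is a pointwise bound for a $T^*T$ kernel off an exceptional set, quoted from Stein and Wainger \cite[Lemma 4.1]{SW}. That bound rests in turn on a van der Corput estimate and a sublevel set estimate, each involving all the coefficients of a polynomial.

\bigskip

The proof below has no $T^*T$ kernel, sublevel set estimate, shifted grid or maximal function. The operator $T$ and the functions $f,g$ stay fixed, and only the phase varies. Fourier inversion writes the local part exactly as an average over phases of lower degree. Each remaining piece is a convolution, so its $L^2$ norm is the supremum of a scalar integral. Since we induct on the degree, that integral need only decay in terms of one top order coefficient, and a few lines of differencing prove this.

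Several ingredients are borrowed. Normalizing the top order part and inducting on the degree goes back to \cite{RS}, and induction on the degree is used for sparse bounds in \cite{KL,CSS}. The splitting into scales and the interpolation in Lemma~\ref{l:scale} are from \cite{LS}, where Plancherel's theorem is also used, for the random operators. Taking the supremum over all sparse forms is a standard convention, found for instance in \cite{KL}, and expanding a smooth factor into characters is a classical device. Lemma~\ref{l:weyl} is a weak form of van der Corput's estimate \cite[Chapter VIII]{St}, which we prove by the method of Weyl \cite{We}. Our contribution is the way these are combined.

\section{Proof of Theorem~\ref{t:main}}

Fix $T$, $r$, $f$ and $g$. Implied constants depend only on $T$, $n$ and $d$. Set
\[
\Lambda^*=\sup_{\mathcal S\text{ sparse}}\Lambda_{\mathcal S,r}(f,g),
\qquad
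A_d=\sup_{\deg P\le d}|\langle T_Pf,g\rangle| .
\]
The theorem is trivial if $\Lambda^*=\infty$, so assume that $\Lambda^*$ is finite. We prove the following recursion.

\begin{theorem}\label{t:rec}
For $d\ge2$ we have $A_d\lesssim A_{d-1}+r'\Lambda^*$.
\end{theorem}

This implies Theorem~\ref{t:main}. Indeed, if $P(y)=b+\xi\cdot y$, then $T_Pf=e^{iP}\,T(e^{-i\xi\cdot(\cdot)}f)$. Sparse forms see only $|f|$ and $|g|$, so Theorem~\ref{t:A} gives $A_1\lesssim\Lambda^*$. The recursion then gives $A_d\lesssim r'\Lambda^*$ for every $d$, and we choose $\mathcal S$ with $\Lambda_{\mathcal S,r}(f,g)\ge\frac12\Lambda^*$.

Two lemmas are needed, both proved at the end of the section. The first turns Fourier decay at one scale into a sparse bound.

\begin{lemma}\label{l:scale}
Let $\mu$ be a function supported in $\{|y|\le R\}$, with $|\mu|\le R^{-n}$ and $|\widehat\mu|\le\delta$. Then $|\langle\mu*f,g\rangle|\le 9^n\delta^{2/r'}\Lambda^*$.
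\end{lemma}

The second supplies the decay. Write $\|a\|=\|a\|_\infty+\|\nabla a\|_\infty$.

\begin{lemma}\label{l:weyl}
Let $d\ge1$, let $\Phi$ be a real polynomial of degree at most $d$, and suppose that the constant $\lambda=\partial^\alpha\Phi$ is nonzero for some $|\alpha|=d$. For every Lipschitz function $a$ supported in the unit ball,
\[
\Bigl|\int e^{i\Phi(u)}a(u)\,du\Bigr|\le C_{n,d}\,\|a\|\,|\lambda|^{-1/2^{d}} .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:rec}]
For $\phi\in C_c^\infty$ put $B(\phi)=\langle(\phi K)*f,g\rangle$. By Plancherel's theorem, $|B(\phi)|\le\|\widehat\phi\|_1\|\widehat K\|_\infty\|f\|_2\|g\|_2$, so $B$ is a distribution. It is supported in the compact set $\supp g-\supp f$. Hence it acts on all smooth functions, and $\langle T_Pf,g\rangle=B(e^{iP})$.

Write $P=H+P_0$, with $H$ homogeneous of degree $d$ and $\deg P_0\le d-1$. If $H=0$, then $|B(e^{iP})|\le A_{d-1}$. Otherwise, define $\rho>0$ by
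\begin{equation}\label{e:rho}
\rho^d\max_{|\alpha|=d}|\partial^\alpha H|=1 .
\end{equation}
Fix a smooth $\chi$, supported in the unit ball and equal to $1$ for $|u|\le\frac12$. Put $\psi(u)=\chi(u)-\chi(2u)$ and $R_j=2^j\rho$. Then $\chi(y/\rho)+\sum_{j\ge1}\psi(y/R_j)=1$, so
\begin{equation}\label{e:split}
B(e^{iP})=B\bigl(\chi(\cdot/\rho)e^{iP}\bigr)+\sum_{j\ge1}\langle\mu_j*f,g\rangle,
\end{equation}
where $\mu_j(y)=e^{iP(y)}\psi(y/R_j)K(y)$. Only finitely many terms are nonzero.

\smallskip
\emph{The first term.} Let $\phi(u)=\chi(u)e^{iH(\rho u)}$. By \eqref{e:rho}, the coefficients of $H(\rho u)$ are at most $1$ in size. So the derivatives of $\phi$ up to order $n+1$ are $O(1)$, and $\|\widehat\phi\|_1\lesssim1$. Fourier inversion gives
\[
\chi(y/\rho)e^{iP(y)}=\phi(y/\rho)e^{iP_0(y)}
=(2\pi)^{-n}\int\widehat\phi(\xi)\,e^{i(P_0(y)+\xi\cdot y/\rho)}\,d\xi .
\]
As $\widehat\phi$ is a Schwartz function, the integral converges in $C^\infty$, and $B$ may be applied under the integral sign. Since $d\ge2$, every phase on the right has degree at most $d-1$. Therefore
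\[
\bigl|B\bigl(\chi(\cdot/\rho)e^{iP}\bigr)\bigr|\le\|\widehat\phi\|_1A_{d-1}\lesssim A_{d-1}.
\]

\smallskip
\emph{The sum.} Let $a_j(u)=\psi(u)R_j^nK(R_ju)$. This function is supported in $\frac14\le|u|\le1$, and $\|a_j\|\lesssim1$ by \eqref{e:kernel}. Thus $\mu_j$ is supported in $\{|y|\le R_j\}$, satisfies $|\mu_j|\lesssim R_j^{-n}$, and has Fourier transform
\[
\widehat{\mu_j}(\xi)=\int e^{i(P(R_ju)-R_j\xi\cdot u)}a_j(u)\,du .
\]
Take $\alpha$ attaining the maximum in \eqref{e:rho}. Since $d\ge2$, applying $\partial_u^\alpha$ to the phase gives $R_j^d\partial^\alpha H=\pm2^{jd}$, whatever $\xi$ is. By Lemma~\ref{l:weyl}, $|\widehat{\mu_j}|\lesssim2^{-\epsilon j}$ with $\epsilon=d/2^d$. Lemma~\ref{l:scale}, applied to a constant multiple of each $\mu_j$, yields
\[
\sum_{j\ge1}|\langle\mu_j*f,g\rangle|\lesssim\sum_{j\ge1}2^{-2\epsilon j/r'}\Lambda^*\lesssim r'\Lambda^* .
\]
Insert the two estimates in \eqref{e:split} and take the supremum over $P$.
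\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:scale}]
Convolution with $\mu$ has norm at most $R^{-n}$ from $L^1$ to $L^\infty$, and at most $\delta$ on $L^2$. By the Riesz--Thorin theorem, its norm from $L^r$ to $L^{r'}$ is at most $\delta^{2/r'}R^{n(1-2/r)}$. Tile $\mathbb R^n$ by cubes $Q$ of side length $R$. On $Q$ we have $\mu*f=\mu*(f\mathbf 1_{3Q})$, so
\begin{align*}
|\langle\mu*f,g\rangle|
&\le\delta^{2/r'}\sum_Q|Q|^{1-2/r}\|f\mathbf 1_{3Q}\|_r\|g\mathbf 1_Q\|_r\\
&\le9^n\delta^{2/r'}\sum_Q\langle f\rangle_{Q,r}\langle g\rangle_{Q,r}|Q| .
\end{align*}
A tiling is a sparse family, so the last sum is at most $\Lambda^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:weyl}]
Call the integral $I$, and assume that $\|a\|=1$. For $d=1$, the trivial bound and one integration by parts give $|I|\lesssim\min(1,|\lambda|^{-1})\le|\lambda|^{-1/2}$.

Let $d\ge2$, and assume the lemma for $d-1$. Write $\partial^\alpha=\partial_k\partial^\beta$ with $|\beta|=d-1$. The vector $v=\nabla\partial^\beta\Phi$ is constant, and $|v|\ge|v_k|=|\lambda|$. Expand the square:
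\[
|I|^2=\int_{|h|\le2}\int e^{i(\Phi(u+h)-\Phi(u))}\,a(u+h)\overline{a(u)}\,du\,dh .
\]
In the inner integral, the amplitude is supported in the unit ball and has norm at most $1$. The phase has degree at most $d-1$ in $u$, and applying $\partial_u^\beta$ to it gives $h\cdot v$. Put $\gamma=1/2^{d-1}$, so that $\gamma<1$. The induction hypothesis and a rotation in $h$ give
\[
|I|^2\lesssim\int_{|h|\le2}|h\cdot v|^{-\gamma}\,dh
=|v|^{-\gamma}\int_{|h|\le2}|h_1|^{-\gamma}\,dh\lesssim|\lambda|^{-\gamma}.
\]
Take square roots.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Weighted Inequalities}

We include the standard deduction of Corollary~\ref{c:wtd}. Let $M$ be the Hardy--Littlewood maximal operator over cubes, and put $M_rf=(M|f|^r)^{1/r}$. We use three classical facts, valid for $1<p<\infty$ and $w\in A_p$; see \cite[Chapter V]{St}.
\begin{enumerate}
\item The weight $\sigma=w^{1-p'}$ belongs to $A_{p'}$.
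\item We have $w\in A_{p/r}$ for all $r>1$ sufficiently close to $1$.
\item The operator $M$ is bounded on $L^p(w)$.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{c:wtd}]
Choose $1<r<\min(p,p')$ with $w\in A_{p/r}$ and $\sigma\in A_{p'/r}$. Then $M_r$ is bounded on $L^p(w)$ and on $L^{p'}(\sigma)$. On $E_Q$ we have $\langle f\rangle_{Q,r}\le M_rf$, and likewise for $g$. So every sparse family $\mathcal S$ satisfies
\begin{align*}
c\,\Lambda_{\mathcal S,r}(f,g)\le\int M_rf\,M_rg
&\le\|M_rf\|_{L^p(w)}\|M_rg\|_{L^{p'}(\sigma)}\\
&\le C_{n,p,w}\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)} .
\end{align*}
The corollary follows from Theorem~\ref{t:main}, by duality and density.
\end{proof}

\end{document}
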